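\documentclass{llncs}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\problembox}[1]{\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\noindent #1\end{minipage}}\end{center}}

\begin{document}

\title{A Greedy Algorithm for Source Location and \\ Star Survivable Network Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A {\sf Source Location} ({\sf SL}) problem asks for a cheapest set of sources
that supplies every node $v$ of a graph with connectivity at least $d_v$.
For undirected graphs with node capacities and bonuses, Kortsarz and Nutov \cite{KN}
obtained ratio $\min\{p^*\ln k,k\}\cdot O(\ln(k/q^*))$, where $k$ is the largest demand,
$p^*\le k$ is the largest bonus, and $q^*$ is the smallest capacity.
They also obtained ratio $O(\ln k\ln(k/q^*))$ for {\sf Survivable Network} instances
whose edges of positive cost share an endnode.
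Their proof augments the connectivity in $k$ rounds, scales a linear program,
and invokes a structure theorem on minimal tight bisets.

We give a short self-contained proof that needs none of these steps.
Restricting the requirements to a random set of terminals turns the problem into
that of spanning a matroid, and we run the greedy algorithm once, on the average rank
of these matroids. The algorithm is deterministic, and the two ratios improve to
$O(\ln(p^*k/q^*))=O(\ln k)$ and $O(\ln(k/q^*))$, respectively.
\end{abstract}

\section{Introduction}

{\sf Source Location} problems ask where to place sources in a network so that
every node is sufficiently well connected to them.
We use the general formulation of Kortsarz and Nutov \cite{KN}.

\problembox{{\sf Source Location} ({\sf SL}) \\
{\em Instance:} A graph $G=(V,E)$, a cost $c_v\ge 0$ and a demand $d_v\in\mathbb{Z}_+$
for each node $v$, and a function $\psi:2^V\times V\to\mathbb{Z}_+$. \\
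{\em Objective:} Minimize $c(S)$ over the sets $S\subseteq V$ with
$\psi(S,v)\ge d_v$ for all $v$.}

Here $c(S)=\sum_{v\in S}c_v$, and other sums are abbreviated in the same way.
In {\sf Submodular SL}, each function $\psi(\cdot,v)$ is non-decreasing and submodular,
and is given by a value oracle.
In {\sf Survivable SL}, $\psi$ is the function $\lambda^{p,q}_G$ defined next.

\begin{definition}
Let each node $u$ have an integer {\em capacity} $q_u$ and an integer {\em bonus} $p_u\ge q_u$.
Denote by $\lambda^q_G(S,v)$ the largest size of a family of edge-disjoint paths from
$S\setminus\{v\}$ to $v$ that uses each node $u\ne v$ at most $q_u$ times.
Put $\lambda^{p,q}_G(S,v)=\lambda^q_G(S,v)+p_v\cdot|S\cap\{v\}|$.
\end{definition}

Thus a path also uses capacity at its first node.\footnote{The definition in \cite{KN}
speaks of internal nodes. The first node is counted in the reduction of
\cite[Section~2]{KN}, and it must be counted for $\hat\kappa$ and $\kappa'$
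to be special cases.}
Let $n=|V|$, $k=\max_v d_v$, $p^*=\max_v p_v$, and $q^*=\min_v q_v$.
As in \cite{KN}, we assume $1\le q_v\le p_v\le k$.
The standard special cases are {\sf $\lambda$-SL} ($p\equiv q\equiv k$),
{\sf $\hat\kappa$-SL} ($p\equiv k$, $q\equiv 1$), and {\sf $\kappa'$-SL} ($q\equiv 1$).
All instances are assumed feasible. Graphs may have parallel edges, and bonuses,
which will be modeled by parallel edges, are given in unary.
In asymptotic ratios every logarithm is taken to be at least $1$.

Ratio $O(\ln d(V))$ for several {\sf SL} problems is due to Bar-Ilan, Kortsarz, and Peleg
\cite{BKP} and to Sakashita, Makino, and Fujishige \cite{SMF};
the latter also proved a matching hardness result.
For undirected {\sf $\kappa'$-SL}, Fukunaga \cite{Fuk} gave ratio $O(k\ln k)$,
which does not depend on the size of the graph.
The main theorem of \cite{KN} (Theorem~1 there) gives ratio $O(\ln d(V))$ for
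{\sf Submodular SL} and ratio $\min\{p^*\ln k,k\}\cdot O(\ln(k/q^*))$ for undirected
{\sf Survivable SL}. We are not aware of a later simplification or improvement of
the second bound; see Table~\ref{tbl}. We give a simpler proof, which yields more.

\begin{theorem}\label{t:SL}
{\sf Submodular SL} can be approximated within $1+\ln d(V)$, and undirected
{\sf Survivable SL} within $1+\ln\left(32p^*(k/q^*)^2\right)=O(\ln k)$.
\end{theorem}

Since $1+\ln p^*\le p^*\le k$, this implies \cite[Theorem~1]{KN} for all values of
the parameters. Since $k\le d(V)$, ratio $o(\ln k)$ is excluded by the
$\Omega(\ln d(V))$ hardness of \cite{SMF}, under the complexity assumption made there.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||l|l|}\hline
{\em Problem} & {\em Previous ratio} & {\em This paper} \\ \hline\hline
{\sf $\lambda$-SL} & $O(k)$ \cite{KN} & $O(\ln k)$ \\ \hline
{\sf $\hat\kappa$-SL} & $O(k\ln k)$ \cite{Fuk} & $O(\ln k)$ \\ \hline
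{\sf $\kappa'$-SL} & $O(k\ln k)$ \cite{Fuk}, \ $O(p^*\ln^2k)$ \cite{KN} & $O(\ln k)$ \\ \hline
{\sf Survivable SL} & $\min\{p^*\ln k,k\}\cdot O(\ln(k/q^*))$ \cite{KN}
                    & $O(\ln(p^*k/q^*))$ \\ \hline
{\sf Star-SN} & $O(\ln k\ln(k/q^*))$ \cite{KN} & $O(\ln(k/q^*))$ \\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Ratios independent of $n$, for undirected graphs with general costs and demands.}
\label{tbl}
\vspace*{-0.5cm}
\end{table}

The same proof handles the following network design problem.
For nodes $u,v$, let $\lambda^q_G(u,v)$ be the largest size of a family of edge-disjoint
$uv$-paths that uses each node $z\ne u,v$ at most $q_z$ times.

\problembox{{\sf Star Survivable Network} ({\sf Star-SN}) \\
{\em Instance:} A graph with node capacities $q$ and non-negative edge-costs,
in which all edges of positive cost are incident to one node $a$,
and an integer requirement $r_{uv}$ for each pair $uv$ in a set $D$ of demand edges. \\
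{\em Objective:} Find a cheapest subgraph $H$ with $\lambda^q_H(u,v)\ge r_{uv}$
for all $uv\in D$.}

Here $k$ is the largest requirement, and again $1\le q_v\le k$.
The problem originates in \cite{KN-aug}.
The next statement contains \cite[Theorem~2]{KN} and saves a factor of $\ln k$
in its bound $O(\ln k\ln(k/q^*))$.

\begin{theorem}\label{t:SN}
{\sf Star-SN} can be approximated within $O(\ln n)$ in directed graphs and within
$O(\ln\min\{n,k/q^*\})$ in undirected graphs.
\end{theorem}

\section{Reducing {\sf SL} and {\sf SN} to one augmentation problem}

Following \cite{KN}, we treat both problems as cases of the one below,
which is called {\sf Survivable Star-NA} there.

\problembox{{\sf Star Network Augmentation} ({\sf Star-NA}) \\
{\em Instance:} A graph $G=(V,E)$ with $q,D,r$ as above, a set $F$ of new edges
joining a node $a$ to other nodes, and non-negative costs either on $F$ or on $V$. \\
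{\em Objective:} Find a cheapest $I\subseteq F$ that is {\em feasible}, meaning that
$\lambda^q_{G+I}(u,v)\ge r_{uv}$ for all $uv\in D$.
With node-costs, $I$ pays once for each of its endnodes.}

For this problem $p^*$ is the largest multiplicity of an edge in $F$.
More than $k$ copies of an edge are never needed, so we may assume $p^*\le k$.

\begin{proposition}[\cite{Fuk,KN}]\label{p:red}
{\sf Star-SN} reduces to {\sf Star-NA} with edge-costs, and {\sf Survivable SL} reduces to
{\sf Star-NA} with node-costs. The reductions preserve approximation ratios and the
parameters $k,q^*$, and the second also preserves $p^*$.
\end{proposition}
\begin{proof}
For {\sf Star-SN}, let $E$ consist of the edges of cost zero and $F$ of the others.
For {\sf Survivable SL}, create a node $a$ of cost $0$ and capacity $k$.
Each original node $v$ gets $p_v$ copies of $av$ in $F$ and the requirement $r_{av}=d_v$.
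Let $F_S$ consist of all edges of $F$ between $a$ and $S$.
With node-costs it suffices to consider solutions of this form, and $F_S$ costs $c(S)$.
An $av$-path in $G+F_S$ is either a copy of $av$, or a copy of $au$ with
$u\in S\setminus\{v\}$ followed by a $uv$-path in $G$.
As $p_u\ge q_u$, we get $\lambda^q_{G+F_S}(a,v)=\lambda^{p,q}_G(S,v)$.
\qed
\end{proof}

All our ratios come from one algorithm.
Let $g$ be a real-valued non-decreasing submodular function on a groundset $U$
with costs $c_z\ge0$. Call $S\subseteq U$ a {\em cover} if $g(S)=g(U)$, and let
$g_S(z)=g(S\cup\{z\})-g(S)$ be the {\em gain} of $z$.
The {\em greedy algorithm} starts from $S=\emptyset$. While $S$ is not a cover,
it adds an element $z$ of positive gain (one exists, by submodularity)
with the least {\em price} $c_z/g_S(z)$.

\begin{theorem}\label{t:greedy}
Let $0<\varepsilon\le P$. Suppose that $g_\emptyset(z)\le P$ for all $z\in U$, and that
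$g(S)\le g(U)-\varepsilon$ whenever $S$ is not a cover.
Then the greedy algorithm finds a cover of cost at most $1+\ln(P/\varepsilon)$
times the minimum.
\end{theorem}

\begin{theorem}\label{t:und}
Let $K=\min\{n,k/q^*\}$. Undirected {\sf Star-NA} can be approximated within
$1+\ln(32K^2)$ for edge-costs and within $1+\ln(32p^*K^2)$ for node-costs.
\end{theorem}

\begin{theorem}\label{t:dir}
Directed {\sf Star-NA} with edge-costs can be approximated within $1+\ln(2|D|)$.
\end{theorem}

Sums and truncations of non-decreasing submodular functions are non-decreasing and submodular.
So the first part of Theorem~\ref{t:SL} is Theorem~\ref{t:greedy} with
$g(S)=\sum_v\min\{d_v,\psi(S,v)\}$, $P=d(V)$, and $\varepsilon=1$.
The rest of Theorems~\ref{t:SL} and~\ref{t:SN} follows from Proposition~\ref{p:red}
and Theorems~\ref{t:und} and~\ref{t:dir}.
The ratios for {\sf Submodular SL} and for directed graphs are obtained essentially
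as in \cite{KN}, and are included for completeness.

The point of this paper is the proof of Theorem~\ref{t:und}, which strengthens
the main technical result of \cite{KN} (Theorem~7 there).
The proof in \cite{KN} raises the connectivity in $k$ rounds, pays for the rounds by
LP-scaling, and converts node-costs to edge-costs.
Each round is a hitting set problem for the minimal tight bisets, and its ratio rests
on a theorem of Nutov \cite{N-aug}, by which a node lies in $O((k/q^*)^2)$ of them.
We have no rounds, no linear program, and no degree bound.
We uncross a single pair of cuts, and otherwise use only Menger's Theorem and
textbook facts on matroids \cite{Sch}.

The ingredients have the following origins.
Passing to element-connectivity on a random set of terminals is the idea of
Chuzhoy and Khanna \cite{CK}, and our sample space is the usual one for
limited independence \cite{Joffe}.
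Lemmas~\ref{l:uncross} and~\ref{l:matroid} are a variant of Frank's result \cite{Frank}
that edge-connectivity augmentation has a contra-polymatroid structure;
see \cite{FJW,N-el} for related uncrossing arguments for element-connectivity.
Theorem~\ref{t:greedy} refines the analysis of Wolsey \cite{W}, which gives the same bound
if $P$ is replaced by $g(U)-g(\emptyset)$, or if $\varepsilon$ is replaced by
the smallest positive gain. Neither of these quantities is controlled by $k$ in our setting.
What we add is this refinement, and the idea of averaging the rank functions of the
sampled instances, where \cite{CK} solves each instance and takes the union.
As a result, the number of sampled instances does not enter the ratio.

\section{Proof of Theorem~\ref{t:greedy}}

For $\theta>0$, let $R(\theta)$ be the total gain of the greedy steps whose price
exceeds $\theta$. A step costs its price times its gain, so the greedy cover costs
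$\int_0^\infty R(\theta)\,d\theta$. Let $O$ be an optimal cover. We claim that
\begin{equation}\label{e:R}
R(\theta)\le\sum_{z\in O:\ \theta\le c_z/\varepsilon}\min\{P,c_z/\theta\}\ .
\end{equation}
We may assume that some step has price above $\theta$. Let $S$ be the set held just before
the first such step. Then $R(\theta)\le g(U)-g(S)$, and
$g_S(z)\le\min\{P,c_z/\theta\}$ for all $z$, by submodularity and the greedy rule.
Choose an inclusion-minimal $A\subseteq O$ for which $S\cup A$ is a cover.
For $z\in A$, submodularity and minimality give
$$
c_z/\theta\ \ge\ g_S(z)\ \ge\ g(S\cup A)-g(S\cup(A\setminus\{z\}))\ \ge\ \varepsilon\ ,
$$
so $z$ appears in the sum in (\ref{e:R}).
Now (\ref{e:R}) follows from $g(U)-g(S)\le\sum_{z\in A}g_S(z)$.
Integrating it, we bound the cost of the greedy cover by
$$
\sum_{z\in O}\int_0^{c_z/\varepsilon}\min\{P,c_z/\theta\}\,d\theta
=c(O)\cdot\left(1+\ln(P/\varepsilon)\right)\ .
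$$

\section{Proof of Theorem~\ref{t:und}}\label{s:und}

\begin{definition}\label{d:cut}
A {\em cut} is a map $x:V\to\{-1,0,1\}$, and its {\em boundary} is $\Gamma(x)=x^{-1}(0)$.
A directed edge $uv$ {\em covers} $x$ if $x(u)=1$ and $x(v)=-1$.
An undirected edge covers $x$ if one of its orientations does.
We write $\delta_J(x)$ for the edges of $J$ that cover $x$, and for $I\subseteq F$ we put
$\mu_I(x)=q(\Gamma(x))+|\delta_{E\cup I}(x)|$.
\end{definition}

In this notation Menger's Theorem reads
$$\lambda^q_{G+I}(u,v)=\min\{\mu_I(x):x(u)=1,\ x(v)=-1\}\ .$$
Let $\wedge$ and $\vee$ denote the pointwise minimum and maximum. The standard inequality
\begin{equation}\label{e:sub}
\mu_I(x\wedge y)+\mu_I(x\vee y)\le\mu_I(x)+\mu_I(y)
\end{equation}
holds separately for the contribution of each node and of each edge.
Indeed, at each node the cuts $x\wedge y,x\vee y$ take the same two values as $x,y$.
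A directed edge that covers one of $x\wedge y,x\vee y$ covers one of $x,y$,
and if it covers both then it covers both $x$ and $y$.
An undirected edge contributes the sum of its two orientations.

For the rest of this section the graph is undirected, so $\mu_I(-x)=\mu_I(x)$.
Every set $T$ of nodes defines a relaxation of the problem.

\begin{definition}
Let $T\subseteq V$. A {\em $T$-cut} is a cut $x$ with $\Gamma(x)\cap T=\emptyset$.
Its requirement $r_T(x)$ is the largest $r_{uv}$ over the demand edges $uv$ with $u,v\in T$
that cover $x$, or $0$ if there are none.
A set $I\subseteq F$ {\em violates} $x$ if $\mu_I(x)<r_T(x)$,
and $x$ is {\em tight} for $I$ if $\mu_I(x)=r_T(x)$.
The set $I$ is {\em $T$-feasible} if it violates no $T$-cut.
\end{definition}

By Menger's Theorem, $I$ is $T$-feasible exactly when it meets the requirements inside $T$
after the capacities on $T$ are made infinite.
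Hence feasible sets, and $F$ in particular, are $T$-feasible,
and $T$-feasibility can be tested by maximum flow computations.

\begin{lemma}\label{l:uncross}
Let $I$ be $T$-feasible, and let $x,y$ be $T$-cuts that are tight for $I$.
If some edge $e=za$ of $I$ has $x(z)=y(z)=1$ and $x(a)=y(a)=-1$,
then $x\wedge y$ is tight for $I$.
\end{lemma}
\begin{proof}
The four corners $(\pm x)\wedge(\pm y)$ are $T$-cuts.
Choose $x'\in\{x,-x\}$ and $y'\in\{y,-y\}$ to minimize $r_T(x'\wedge y')$,
and consider the two neighboring corners $w=x'\wedge(-y')$ and $w'=(-x')\wedge y'$.
A demand edge inside $T$ that covers $x'$ covers $x'\wedge y'$ or $w$,
according to the sign of $y'$ at its end where $x'=1$.
Thus $r_T(x)=r_T(x')\le\max\{r_T(x'\wedge y'),r_T(w)\}=r_T(w)$.
Likewise $r_T(y)\le r_T(w')$.
Since $-w'=x'\vee(-y')$, inequality (\ref{e:sub}) for $x'$ and $-y'$ gives the last step in
$$
r_T(x)+r_T(y)\le r_T(w)+r_T(w')\le\mu_I(w)+\mu_I(w')\le\mu_I(x)+\mu_I(y)\ .
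$$
The two ends are equal, so equality holds throughout, and $w,w'$ are tight.
Moreover, $e$ contributes $2$ to $\mu_I(x)+\mu_I(y)$ and (\ref{e:sub}) holds term by term,
so $e$ covers both $w$ and $w'$.
The pair $\{w,w'\}$ contains $x\wedge y$ or $x\wedge(-y)$.
The latter cut equals $-1$ at both ends of $e$, so the pair contains $x\wedge y$.
\qed
\end{proof}

\begin{lemma}\label{l:matroid}
The $T$-feasible sets are the spanning sets of a matroid on $F$,
whose rank function $\rho_T$ can be evaluated in polynomial time.
\end{lemma}
\begin{proof}
Call $B\subseteq F$ {\em removable} if $F\setminus B$ is $T$-feasible.
The empty set is removable, and so is every subset of a removable set.
We verify the circuit axiom: if $B\ne C$ are minimal non-removable sets and $e\in B\cap C$,
then $(B\cup C)\setminus\{e\}$ is not removable.

Suppose that it is, and let $I$ be its complement in $F$, which is then $T$-feasible.
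Take $T$-cuts $x$ and $y$ violated by $F\setminus B$ and by $F\setminus C$, respectively. Then
$$
r_T(x)-1\ge\mu_{F\setminus B}(x)\ge\mu_{I\setminus\{e\}}(x)\ge\mu_I(x)-1\ge r_T(x)-1\ .
$$
So $x$ is tight for $I$, and it is covered by $e$ and by no edge of $C\setminus B$.
In the same way $y$ is tight for $I$, and it is covered by $e$ and by no edge of $B\setminus C$.
Negating $x$ or $y$ if necessary, assume $x(a)=y(a)=-1$.
By Lemma~\ref{l:uncross}, $x\wedge y$ is tight for $I$.
Since every edge of $F$ is incident to $a$, we have
$\delta_F(x\wedge y)=\delta_F(x)\cap\delta_F(y)$.
This set contains $e$ and is disjoint from $B\mathbin{\triangle}C$.
Therefore $x\wedge y$ is violated by
$(I\setminus\{e\})\cup(B\mathbin{\triangle}C)=F\setminus(B\cap C)$.
Thus $B\cap C$ is not removable, contrary to the minimality of $B$ and $C$.

Hence the removable sets are the independent sets of a matroid,
and their complements are the spanning sets of its dual.
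Independence can be tested in polynomial time,
which suffices to compute ranks in both matroids.
\qed
\end{proof}

Next we show that an infeasible set fails in a noticeable fraction of the relaxations.

\begin{lemma}\label{l:sample}
One can construct in polynomial time a list ${\cal T}$ of subsets of $V$, possibly with
repetitions, such that every infeasible $I\subseteq F$ fails to be $T$-feasible for at least
a $1/(32K^2)$ fraction of the entries $T$ of ${\cal T}$.
\end{lemma}
\begin{proof}
Take a prime $N$ with $2n\le N\le4n$, and regard $V$ as a subset of the field
$\mathbb{Z}_N=\{0,\ldots,N-1\}$. Let $t=\lfloor N/(2K)\rfloor\ge1$ and $\pi=t/N$,
so that $1/(4K)\le\pi\le1/(2K)$.
For each of the $N^3$ polynomials $\varphi$ over $\mathbb{Z}_N$ of degree at most $2$,
list the set $T=\{v\in V:\varphi(v)<t\}$.
A uniformly random $\varphi$ has independent uniform values at any three points.
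So any three nodes belong to $T$ independently, each with probability $\pi$.

If $I$ is infeasible, some $uv\in D$ covers a cut $x$ with $\mu_I(x)<r_{uv}$.
Then $q^*|\Gamma(x)|<k$, and so $|\Gamma(x)|\le K$.
Whenever $u,v\in T$ and $\Gamma(x)\cap T=\emptyset$, the cut $x$ is a $T$-cut violated by $I$.
By the union bound this has probability at least
$\pi^2-K\pi^3\ge\pi^2/2\ge1/(32K^2)$.
\qed
\end{proof}

Now consider the average rank
$$
f(I)=\frac{1}{|{\cal T}|}\sum_{T\in{\cal T}}\rho_T(I)\ ,\qquad I\subseteq F\ .
$$
This function is non-decreasing, submodular, and computable in polynomial time,
and $0\le f(I)\le|I|$. Put $\varepsilon=1/(32K^2)$.
A feasible $I$ spans all the matroids, so $f(I)=f(F)$.
An infeasible $I$ has $\rho_T(I)\le\rho_T(F)-1$ for at least an $\varepsilon$ fraction of them,
so $f(I)\le f(F)-\varepsilon$.
For edge-costs, Theorem~\ref{t:greedy} with $U=F$, $g=f$, and $P=1$
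gives ratio $1+\ln(32K^2)$.

For node-costs we may assume $c_a=0$, as every non-empty solution pays for $a$.
Let $U=V\setminus\{a\}$, and let $F_S$ be the set of edges of $F$ between $a$ and $S$.
The task is to find a cheapest $S\subseteq U$ for which $F_S$ is feasible.
The map $S\mapsto F_S$ preserves unions and intersections, so $g(S)=f(F_S)$ is
non-decreasing and submodular. Also $g(U)=f(F)$ and $g(\{z\})\le|F_{\{z\}}|\le p^*$.
Theorem~\ref{t:greedy} with $P=p^*$ gives ratio $1+\ln(32p^*K^2)$,
which completes the proof of Theorem~\ref{t:und}.

\section{Proof of Theorem~\ref{t:dir}}

Definition~\ref{d:cut}, Menger's Theorem, and (\ref{e:sub}) apply to directed graphs as well.
For $uv\in D$ and $\sigma\in\{-1,1\}$ let
$$
f_{uv,\sigma}(I)=\min\{\mu_I(x):x(u)=1,\ x(v)=-1,\ x(a)=\sigma\}\ ,
$$
omitting the pairs $(uv,\sigma)$ for which there is no such cut.
A cut with $x(a)=0$ has $\mu_I(x)=\mu_F(x)$, and $F$ is feasible.
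Hence $I$ is feasible if and only if $f_{uv,\sigma}(I)\ge r_{uv}$ for all pairs $(uv,\sigma)$.

Each $f=f_{uv,\sigma}$ is non-decreasing, and one edge raises it by at most $1$.
To see that it is submodular, let $x$ and $y$ attain $f(I)$ and $f(J)$.
Both $x\wedge y$ and $x\vee y$ have the prescribed values at $u,v,a$.
As $F$ is a star and $x(a)=y(a)$, they can be named $w,w'$ so that
$\delta_F(w)=\delta_F(x)\cap\delta_F(y)$ and $\delta_F(w')=\delta_F(x)\cup\delta_F(y)$.
Counting edge by edge,
$|\delta_{I\cup J}(w)|+|\delta_{I\cap J}(w')|\le|\delta_I(x)|+|\delta_J(y)|$.
Adding (\ref{e:sub}) for $\mu_\emptyset$, we get
$$
f(I\cup J)+f(I\cap J)\le\mu_{I\cup J}(w)+\mu_{I\cap J}(w')\le f(I)+f(J)\ .
$$
It remains to apply Theorem~\ref{t:greedy} to
$g(I)=\sum_{(uv,\sigma)}\min\{r_{uv},f_{uv,\sigma}(I)\}$, with $P=2|D|$ and $\varepsilon=1$.

\end{document}
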